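\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\boldsymbol}
\newcommand{\mb}{\mathbf}
\newcommand{\cX}{\mathscr X}
\newcommand{\cN}{\mathscr N}
\newcommand{\cL}{\mathscr L}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fS}{\mathfrak S}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\meas}{meas}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[The sharp error term for soluble fibres]{The sharp error term for soluble fibres of generalised Ch\^atelet varieties}
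\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the points of height at most $B$ in $\mathbb P^n(\Q)$ at which a product of $R$ forms of degree $d$ in many variables is a norm from a cyclic number field. For quadratic fields, Destagnol, Lyczak and Sofos found the leading term, with a relative error that is a negative power of $\log\log\log B$. We prove a complete asymptotic expansion. With an integral as main term, we obtain an error term of the best possible order of magnitude whenever $d(1-\Theta)>1$, where $\Theta$ is the supremum of the real parts of the zeros of Dirichlet $L$-functions. For large $R$ we also need only about half as many variables.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Serre \cite{Ser} asked how many members of a family of conics have a rational point. The conjectures of Loughran--Smeets \cite{LS} and Loughran--Rome--Sofos \cite{LRS} predict an answer of the shape $cB(\log B)^{-\Delta}$, and say nothing about lower order terms. As in the prime number theorem, one can hope for a small error only after this expression is replaced by an integral. We find this integral for the generalised Ch\^atelet varieties of Destagnol, Lyczak and Sofos \cite{DLS}, and we determine the size of what remains.

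\subsection*{Counting result}
Let $f_1,\dots,f_R\in\Z[x_0,\dots,x_n]$ be forms of degree $d\ge2$ and put $F=f_1\cdots f_R$. Let $K/\Q$ be a cyclic extension whose degree exceeds $1$ and divides $dR$, and write
\[
\kappa=1/[K:\Q],\qquad \Delta=R(1-\kappa).
\]
For $\mb t\in\mathbb P^n(\Q)$ in coprime integer coordinates let $H(\mb t)=\max_i|t_i|^{n+1}$, and set
\[
N(B)=\#\{\mb t\in\mathbb P^n(\Q): H(\mb t)\le B,\ F(\mb t)\in \mathrm N_{K/\Q}(K)\}.
\]
The \emph{rank} $\rk(\mb f)$ is the least codimension of $\{\mb x\in\C^{n+1}:\nabla(\mb a\cdot\mb f)(\mb x)=\mb 0\}$ as $\mb a$ runs over $\C^R\setminus\{\mb 0\}$. We assume that
\begin{equation}\label{hyp}
\rk(\mb f)>2^{d-1}d(R+1).
\end{equation}
Let $\Theta\in[\frac12,1]$ be the supremum of the real parts of the zeros of all Dirichlet $L$-functions.

\begin{theorem}\label{main}
Assume \eqref{hyp} and let $B\ge2$.
\begin{enumerate}
\item There are constants $c_0,c_1,\dots$, with $c_0$ given by \eqref{c0}, such that for every integer $A\ge1$
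\[
N(B)=\frac{B}{(\log B)^{\Delta}}\Bigg(\sum_{j=0}^{A-1}\frac{c_j}{(\log B)^j}+O\Big(\frac1{(\log B)^A}\Big)\Bigg).
\]
\item Let $\Psi$ be the analytic function \eqref{Psi}. For every fixed $\theta$ with $0<\theta<1-\Theta$,
\begin{equation}\label{sharp}
N(B)=\int_{[0,\theta]^R}B^{1-\frac{d}{n+1}(u_1+\dots+u_R)}\frac{\Psi(\mb u)\,\mathrm d\mb u}{(u_1\cdots u_R)^{\kappa}}
+O\Bigg(\frac{B^{1-\frac1{n+1}}}{(\log B)^{\Delta}}+B^{1-\frac{d\theta}{n+1}}\Bigg).
\end{equation}
\item If $c_0>0$, then no continuous function $M$ satisfies $N(B)-M(B)=o\big(B^{1-\frac1{n+1}}(\log B)^{-\Delta}\big)$.
\end{enumerate}
\end{theorem}

For quadratic $K$, \cite[Theorem 1.1]{DLS} gives the term $j=0$ of part (1), with relative error $O((\log\log\log B)^{-A})$.

\begin{remark}[The value of $\Theta$]
If $d(1-\Theta)>1$ we may take $\theta>1/d$. The error in \eqref{sharp} is then
\[
O\big(B^{1-\frac1{n+1}}(\log B)^{-\Delta}\big),
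\]
which is optimal by part (3). The preprint \cite[Theorem 1.1]{OAI} proves that no Dirichlet $L$-function vanishes in $\Re s>7/8$. This gives a power saving for all $d\ge 2$ and the optimal error for $d\ge9$. The generalised Riemann hypothesis $\Theta=\frac12$, of which a proof has been announced by Alp\"oge \cite{Alp}, gives the optimal error for all $d\ge3$. For $d=2$ it gives the optimal error up to a factor $B^\eps$, which we do not remove. These two works enter only through the value of $\Theta$, and the proof of Theorem~\ref{main} does not use them. Proposition~\ref{converse} shows that \eqref{sharp} cannot be proved without information on zeros.
\end{remark}

\begin{remark}[Number of variables]
The hypothesis in \cite{DLS} is that $\mb f$ is a non-singular system and $n+1>2^ddR+R$. For a non-singular system and $a_1\ne0$, Euler's identity shows that the singular locus of $\mb a\cdot\mb f$ meets $f_2=\dots=f_R=0$ only at the origin. Hence $\rk(\mb f)\ge n+2-R$, and \eqref{hyp} holds as soon as
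\[
n+1\ge2^{d-1}d(R+1)+R.
\]
This contains the range of \cite{DLS} for every $d\ge2$ and $R\ge1$. For quadratic forms it replaces $9R+1$ variables by $5R+4$.
\end{remark}

\subsection{Averages over polynomial values}
The main ingredient is a sharp form of the circle method tool of \cite[\S2]{DLS}, valid for any arithmetic function. Put
\[
S_{q,\mb a}=q^{-n-1}\sum_{\mb z\bmod q}\e\Big(\frac{\mb a\cdot\mb f(\mb z)}q\Big),\qquad
I(\bs\gamma)=\int_{[-1,1]^{n+1}}\e(\bs\gamma\cdot\mb f(\mb x))\,\mathrm d\mb x,
\]
\[
A_q(\mb m)=\sum_{\substack{\mb a\bmod q\\ \gcd(\mb a,q)=1}}S_{q,\mb a}\,\e\Big(-\frac{\mb a\cdot\mb m}q\Big),\qquad
\fS(\mb m)=\sum_{q\ge1}A_q(\mb m),\qquad
J(\mb y)=\int_{\R^R}I(\bs\gamma)\e(-\bs\gamma\cdot\mb y)\,\mathrm d\bs\gamma .
\]

\begin{theorem}\label{tool}
Assume \eqref{hyp}. Then $\fS$ and $J$ converge absolutely, and there is $\delta>0$ such that for all $P\ge1$ and all finitely supported $k:\Z^R\to\C$,
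\[
\sum_{\substack{\mb x\in\Z^{n+1}\\|\mb x|\le P}}k(\mb f(\mb x))=P^{n+1-dR}\sum_{\mb m\in\Z^R}k(\mb m)\fS(\mb m)J\Big(\frac{\mb m}{P^d}\Big)
+O\big(P^{n-dR}\|k\|_1+P^{n-dR/2-\delta}\|k\|_2\big),
\]
where $\|k\|_1,\|k\|_2$ are the $\ell^1$ and $\ell^2$ norms. The implied constant depends only on $\mb f$.
\end{theorem}

The first error term is a full factor $P$ smaller than the trivial bound for the main term. It comes from the faces of the cube.

\subsection{Outline of the proof}
In \cite{DLS} the singular series is truncated at a slowly growing modulus, and the norm condition is studied in progressions to that modulus. We make no truncation. After proving Theorem~\ref{tool} in \S\ref{s:circle}, we evaluate its main term in \S\ref{s:poisson} by Poisson summation on the torus $\mathbb G_m^R$. The result is an absolutely convergent sum, over $R$-tuples of Dirichlet characters, of integrals of fractional powers of $L$-functions. The contours are moved in \S\ref{s:proof}, and \S\ref{s:constant} treats the constant and the optimality statements.

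Both steps need better bounds for $S_{q,\mb a}$ and $I(\bs\gamma)$ than those of Birch, whose exponents lose a factor $R$. We obtain them from a sublevel set estimate that is uniform over all places of $\Q$ (Lemma~\ref{sublevel}).

\subsection{Previous results}
The closest work is \cite{DLS}. More recently Sofos \cite{Sof} treated sums of quaternion symbols whose entries form a non-singular system, with relative error $(\log B)^{-c}$ for some $c>0$; see that paper for related work of Da Silva. Linear forms, which we exclude, are studied by Loughran \cite{Lou} and Loughran--Matthiesen \cite{LM}. Our use of Poisson summation on a torus with branch point singularities follows \cite{Lou}, and the contour argument is that of Landau, Selberg and Delange.

On the circle method side we start from Birch's form of Weyl's inequality \cite{Bir}. Ranks of pencils were introduced into it by Dietmann \cite{Die} and Schindler \cite{Sch1}. Lemma~\ref{weyl}(2) is a variant, with shifts of prime denominator, of the repulsion principle of Bentkus--G\"otze \cite{BG}, M\"uller \cite{Mul} and Rydin Myerson \cite{RM}. Destagnol and Sofos \cite{DS} used Parseval's identity to save variables in problems of this kind. Boundary terms were isolated by Vaughan--Wooley \cite{VW} and Schindler \cite{Sch2} for a single equation. The idea behind Lemma~\ref{sublevel} is that the transfinite diameter of a polynomial preimage is controlled by the leading forms, as in DeMarco--Rumely \cite{DR}. For one form, Diao and Wurzinger \cite{DW} have recently proved a smoothly weighted Hardy--Littlewood formula in $2^{d+1}-3$ variables. We do not obtain the sharp error term in that range.

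\begin{notation}
We write $\e(z)=e^{2\pi iz}$, $|\cdot|$ for the maximum norm, $\|\cdot\|$ for the distance to the nearest integer vector, and $\langle\mb y\rangle=\max(1,|\mb y|)$. Haar measure on $\Z_p$ has total mass $1$. Implied constants may depend on the forms, $K$, $A$, $\theta$ and $\eps$. The small number $\eps>0$ may change from line to line.
\end{notation}

\section{The circle method tool}\label{s:circle}

In \S\S\ref{ss:sub}--\ref{ss:weyl}, $\mb g$ is any system of $R$ integer forms of degree $d$ in $\nu$ variables, of rank at least $r\ge1$, and $b=2^{1-d}r$. For $\mb h=(h_1,\dots,h_{d-1})$, with each $h_i$ a vector of length $\nu$, put
\[
\Gamma_{\mb a}(\mb h)=\big(\partial_{h_1}\cdots\partial_{h_{d-1}}\partial_{x_j}(\mb a\cdot\mb g)\big)_{1\le j\le\nu}.
\]
This is linear in $\mb a$ and in each $h_i$, and $\Gamma_{\mb a}(x,\dots,x)=(d-1)!\,\nabla(\mb a\cdot\mb g)(x)$.

\subsection{Sublevel sets}\label{ss:sub}
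Let $U_p=\Z_p$ and $U_\infty=[-2,2]$.

\begin{lemma}\label{sublevel}
\begin{enumerate}
\item Uniformly over all places $v$, all $\mb a\in\Q_v^R$ with $|\mb a|_v=1$ and all $0<\eta\le1$,
\[
\meas\{\mb h\in U_v^{(d-1)\nu}:|\Gamma_{\mb a}(\mb h)|_v\le\eta^{d-1}\}\ll\eta^{r-\eps}.
\]
\item Let $H\ge1$, let $\mathbb F$ be $\Q$ or $\mathbb F_p$ with $p\ge H/2$, and let $\mb a\in\mathbb F^R$ be non-zero. There are $O(H^{(d-1)\nu-r})$ integer points $|\mb h|\le H$ with $\Gamma_{\mb a}(\mb h)=\mb 0$ in $\mathbb F^\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: elimination.} For an integer $\nu\times r$ matrix $M$ put $\Pi^0(x)=\Gamma_{\mb a}(Mx,\dots,Mx)$, where $x=(x_1,\dots,x_r)$. For $D\ge d-1$ consider the linear map $(c_j)\mapsto\sum_jc_j\Pi^0_j$ from $\nu$-tuples of forms of degree $D-d+1$ to forms of degree $D$. Its minors of order equal to the dimension of the target are integer forms in $\mb a$.

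For each non-zero $\mb a\in\C^R$ the rank hypothesis gives an $M$ for which $\Pi^0$ has no non-zero complex zero, and then the map is onto for large $D$. So these minors, taken over all $M$ and $D$, have no common non-zero zero. By the Nullstellensatz, finitely many of them generate an ideal of $\Z[\mb a]$ containing $N_1a_i^{N_2}$ for all $i$, for some positive integers $N_1,N_2$.

If $p\nmid N_1$, or if $\mathbb F=\Q$, one of these minors is non-zero at $\mb a\in\mathbb F^R\setminus\{\mb 0\}$. The cone $\Gamma_{\mb a}=\mb 0$ over $\overline{\mathbb F}$ then meets some $r$-dimensional subspace only at the origin, so it has codimension at least $r$. It has bounded degree, and each residue class contains $O(1)$ integers of $[-H,H]$. This gives (2), since $H$ is bounded when $p\mid N_1$.

If $|\mb a|_v=1$, one of the finitely many minors has absolute value $\gg1$, uniformly in $v$. Fix the corresponding $M$ and $D$. By Cramer's rule, every monomial $x^\mu$ of degree $\deg\mu\ge D$ is a sum of $O(1)$ terms $c\,x^{\mu'}\Pi^0_j$ with $\deg\mu'=\deg\mu-d+1$ and $|c|_v\ll1$.

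\emph{Step 2: small polynomials.} Fix any $\mb h$ and put
\[
\Pi(x)=\Gamma_{\mb a}(h_1+Mx,\dots,h_{d-1}+Mx),\qquad E=\{x\in U_v^r:|\Pi(x)|_v\le\eta^{d-1}\}.
\]
By Fubini's theorem it suffices to show that $\meas E\ll\eta^{r-\eps}$ uniformly in $\mb h$. Let $q_\mu=x^\mu$ if $\deg\mu<D$. Otherwise define $q_\mu=\sum c\,q_{\mu'}\Pi_j$ recursively from the expression in Step 1. As $\Pi-\Pi^0$ has degree less than $d-1$, each $q_\mu$ is $x^\mu$ plus terms of lower degree. By induction there is $C\ll1$ such that
\begin{equation}\label{small}
|q_\mu(x)|_v\le(2/\eta)^D(C\eta)^{\deg\mu}\qquad(x\in E).
\end{equation}

\emph{Step 3: a large determinant.} Assume $\meas E>0$ and put $E_r=E$. For $i=r,\dots,2$ let $E_{i-1}\subset U_v^{i-1}$ be the set of points above which the fibre of $E_i$ has measure at least $\ell_i$. By dyadic pigeonholing we can choose $\ell_i$ with $\ell_i\meas E_{i-1}\gg(\meas E_i)^{1+\eps}$. With $\ell_1=\meas E_1$ we get $\ell_1\cdots\ell_r\gg(\meas E)^{1+\eps}$.

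A ball of radius $t$ in $\Q_v$ has measure at most $2t$. Hence if $Y\subset U_v$ has measure at least $\ell$, the mean of $\log|y-y'|_v$ over $y\in Y$ is at least $\log(\ell/6)$ for every $y'$. We can therefore choose $y_0,y_1,\ldots\in Y$ successively with $\prod_{j<l}|y_l-y_j|_v\ge(\ell/6)^l$ for all $l$.

Do this in $E_1$ to get points $y(\mu_1)$, then in the fibre of $E_2$ above $y(\mu_1)$ to get points $y(\mu_1,\mu_2)$, and so on. This produces points $x(\mu)=(y(\mu_1),\dots,y(\mu_1,\dots,\mu_r))\in E$ for all $\mu\in\Z_{\ge0}^r$. The polynomial
\[
p_\mu(x)=\prod_{i=1}^r\prod_{0\le j<\mu_i}\big(x_i-y(\mu_1,\dots,\mu_{i-1},j)\big)
\]
is $x^\mu$ plus terms of lower degree. It vanishes at $x(\mu')$ if $\mu'$ precedes $\mu$ lexicographically, and $|p_\mu(x(\mu))|_v\ge\prod_i(\ell_i/6)^{\mu_i}$.

Let $\mu,\mu'$ run over the $T$ exponents of degree at most $l$, so that $\sum_\mu\mu_i=lT/(r+1)$ for each $i$. The matrices $(p_\mu(x(\mu')))$ and $(q_\mu(x(\mu')))$ have the same determinant, and the first is triangular. By \eqref{small},
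\[
\big(6^{-r}\ell_1\cdots\ell_r\big)^{lT/(r+1)}\le T!\,(2/\eta)^{DT}(C\eta)^{rlT/(r+1)}.
\]
Take roots and let $l\to\infty$. Since $T\le(l+1)^r$, we obtain $\ell_1\cdots\ell_r\le(6C\eta)^r$, as required.
\end{proof}

Let $\varrho(q)$ be the largest proportion of $\mb h\bmod q$ with $q\mid\Gamma_{\mb a}(\mb h)$, as $\mb a$ runs over vectors with $\gcd(\mb a,q)=1$. This function is multiplicative, and Lemma~\ref{sublevel} gives
\begin{equation}\label{rho}
\varrho(p^j)\ll\min\big(p^{-r},p^{-jr/(d-1)+j\eps}\big),\qquad\varrho(q)\ll q^{-r/(d-1)+\eps}.
\end{equation}
If $\gcd(\mb a,q)=1$ and $G$ is $\mb a\cdot\mb g$ plus an integer polynomial of lower degree, then differencing $d-1$ times gives
\begin{equation}\label{complete}
\Big|q^{-\nu}\sum_{\mb z\bmod q}\e(G(\mb z)/q)\Big|\le\varrho(q)^{2^{1-d}}.
\end{equation}

\subsection{Exponential sums}\label{ss:weyl}
Let $P\ge2$. By a \emph{Weyl sum at} $\bs\alpha\in\R^R$ we mean a sum of $\e(G(\mb x))$ over the integer points of a box in $[-P,P]^\nu$, where $G$ is $\bs\alpha\cdot\mb g$ plus a real polynomial of lower degree. Birch \cite[Lemmas 2.1--2.4]{Bir} shows that for $1\le H\le P$ every such sum is
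\begin{equation}\label{birch}
\ll P^{\nu+\eps}\rho(\bs\alpha;H)^{2^{1-d}},\qquad
\rho(\bs\alpha;H)=\frac{\#\{|\mb h|\le H:\|\Gamma_{\bs\alpha}(\mb h)\|<H^{d-1}P^{-d}\}}{H^{(d-1)\nu}}.
\end{equation}
The terms of lower degree disappear in the differencing, so the bound is uniform in them.

Let $\fM(Q)\subset(\R/\Z)^R$ be the set of points
\begin{equation}\label{arc}
\bs\alpha=\mb a/q+\bs\gamma P^{-d},\qquad\gcd(\mb a,q)=1,\qquad q\langle\bs\gamma\rangle\le Q.
\end{equation}
It has measure $O(Q^{R+1}P^{-dR})$. The representation \eqref{arc} is unique if $Q\le P/2$.

\begin{lemma}\label{weyl}
\begin{enumerate}
\item If $1\le H\le P^{1/(R+d)}$ and $\bs\alpha\notin\fM(H^{d-1})$, then every Weyl sum at $\bs\alpha$ is $O(P^{\nu+\eps}H^{-b})$.
\item Let $S(\bs\alpha)=\sum_{|\mb x|\le P}\e(\bs\alpha\cdot\mb g(\mb x))$. For each $\eps>0$ there is $C$ such that, for $1\le H\le P$,
\[
\meas\{\bs\alpha\in(\R/\Z)^R:|S(\bs\alpha)|>CP^{\nu+\eps}H^{-b/2}\}\ll H^{(d-1)R}P^{-dR}.
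\]
\item If $G$ is $\bs\gamma\cdot\mb g$ plus a polynomial of lower degree with coefficients $O(|\bs\gamma|)$, then the integral of $\e(G)$ over any box in $[-1,1]^\nu$ is $O(\langle\bs\gamma\rangle^{-b/(d-1)+\eps})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $P$ is large. For each $\mb h$ counted by $\rho(\bs\alpha;H)$, every coordinate of $\Gamma_{\bs\alpha}(\mb h)$ has the form $\bs\alpha\cdot\mb w$ with $\mb w\in\Z^R$ and $|\mb w|\ll H^{d-1}$. If these vectors $\mb w$ do not span $\Q^R$, there is $\mb a\ne\mb 0$ in $\Q^R$ with $\Gamma_{\mb a}(\mb h)=\mb 0$ for all such $\mb h$. Then $\rho(\bs\alpha;H)\ll H^{-r}$ by Lemma~\ref{sublevel}(2), and \eqref{birch} suffices.

Otherwise Cramer's rule gives $\bs\alpha=\mb a/q+\bs\gamma P^{-d}$ with $\gcd(\mb a,q)=1$ and $q\langle\bs\gamma\rangle\ll H^{R(d-1)}$. By hypothesis $q\langle\bs\gamma\rangle>H^{d-1}$. If $H'\le H^d$ then
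\[
q\langle\bs\gamma\rangle H'^{\,d-1}P^{-d}\ll H^{(R+d)(d-1)}P^{-d}\le P^{-1}.
\]
Hence every $\mb h$ counted by $\rho(\bs\alpha;H')$ satisfies
\begin{equation}\label{split}
q\mid\Gamma_{\mb a}(\mb h),\qquad|\Gamma_{\bs\gamma}(\mb h)|<H'^{\,d-1}.
\end{equation}
If $q$ has a prime factor exceeding $H$, take $H'=H$ and use Lemma~\ref{sublevel}(2).

If not, there are $q_1\mid q$ and $1\le\lambda\le\langle\bs\gamma\rangle$ with $H^{d-1}\le q_1\lambda\le H^d$. Indeed, take $q_1=q$ and $\lambda=H^{d-1}/q$ if $q\le H^{d-1}$. Otherwise take $\lambda=1$ and build $q_1$ one prime at a time. Now let $H'=H^d\le P$. The solutions of \eqref{split} occupy a proportion at most $\varrho(q_1)$ of the classes modulo $q_1$. Within one class, the cubes of side $q_1/H'\le1/\lambda$ centred at the points $\mb h/H'$ have disjoint interiors. If $\lambda>1$ they lie in a region $|\Gamma_{\bs\gamma/|\bs\gamma|}|\ll1/\lambda$. By Lemma~\ref{sublevel}(1) and \eqref{rho},
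\[
\rho(\bs\alpha;H')\ll\varrho(q_1)\lambda^{-r/(d-1)+\eps}\ll H^{-r+\eps},
\]
and \eqref{birch} completes the proof.

(2) Put $Y=P^dH^{1-d}\ge P$ and choose a prime $\ell\in[Y/2,Y]$. Let $\mb a\not\equiv\mb 0\bmod\ell$. The condition $\|\Gamma_{\mb a/\ell}(\mb h)\|<1/Y$ forces $\ell\mid\Gamma_{\mb a}(\mb h)$, so $\rho(\mb a/\ell;H)\ll H^{-r}$. Grouping terms by the difference of the two summation variables writes $S(\bs\alpha+\mb a/\ell)\overline{S(\bs\alpha)}$ as a sum of $O(P^\nu)$ Weyl sums at $\mb a/\ell$. It is therefore $O(P^{2\nu+2\eps}H^{-b})$. For large $C$, the $\ell^R$ translates of our set by the points $\mb a/\ell$ are thus disjoint, and its measure is at most $\ell^{-R}$.

(3) Assume $|\bs\gamma|\ge2$ and let $P$ be a large fixed power of $|\bs\gamma|$. Up to $O(|\bs\gamma|/P)$, the integral is $P^{-\nu}$ times a Weyl sum at $\bs\gamma P^{-d}$. By the uniqueness in \eqref{arc}, this point is not in $\fM(|\bs\gamma|/2)$. Now apply (1).
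\end{proof}

\subsection{Proof of Theorem~\ref{tool}}
We apply the above to $\mb f$, with $b=2^{1-d}\rk(\mb f)$, and to its restrictions to the hyperplanes $x_i=0$. If a singular point of such a restriction of $\mb a\cdot\mb f$ also satisfies $\partial_i(\mb a\cdot\mb f)=0$, it is a singular point of $\mb a\cdot\mb f$. So the restrictions have rank at least $\rk(\mb f)-2$. Writing $b'=b-2^{2-d}$ for their parameter, \eqref{hyp} gives
\begin{equation}\label{bb}
b>d(R+1),\qquad b'>(d-1)(R+1)+1.
\end{equation}

Let $s(q)$ be the largest modulus of a normalised complete sum obtained from some $S_{q,\mb a}$ with $\gcd(\mb a,q)=1$ by fixing one coordinate of $\mb z$. Then $|S_{q,\mb a}|\le s(q)$. Put $c=b'/(d-1)-R-1$, so that $c>1/(d-1)$. For each restriction, \eqref{rho} gives $p^{j(R+1)}\varrho(p^j)^{2^{1-d}}\ll p^{-\max(j,d-1)(c-\eps)}$, which is summable over $p$ and $j\ge1$. By \eqref{complete} and Lemma~\ref{weyl}(3),
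\begin{equation}\label{conv}
\sum_{q\ge1}q^{R+1}s(q)<\infty,\qquad S_{q,\mb a}\ll q^{-b/(d-1)+\eps},\qquad I(\bs\gamma)\ll\langle\bs\gamma\rangle^{-b/(d-1)+\eps}.
\end{equation}
Since $b/(d-1)>R+1$, the function $\langle\bs\gamma\rangle I(\bs\gamma)$ is integrable. In particular $\fS$ and $J$ converge absolutely.

We may assume that $P$ is large. Let $S(\bs\alpha)=\sum_{|\mb x|\le P}\e(\bs\alpha\cdot\mb f(\mb x))$ and $\hat k(\bs\alpha)=\sum_{\mb m}k(\mb m)\e(-\bs\alpha\cdot\mb m)$. The left side of the theorem is $\int S\hat k$, and the main term is
\[
P^{n+1-dR}\sum_{q,\mb a}S_{q,\mb a}\int_{\R^R}I(\bs\gamma)\,\hat k(\mb a/q+\bs\gamma P^{-d})\,\mathrm d\bs\gamma.
\]
By \eqref{conv}, the range $q\langle\bs\gamma\rangle>P/2$ contributes $O(P^{n-dR}\|k\|_1)$. The rest is $\int S^*\hat k$, where $S^*(\bs\alpha)=P^{n+1}S_{q,\mb a}I(\bs\gamma)$ on $\fM(P/2)$ and $S^*=0$ elsewhere. Put
\[
Q_0=P^{1/(n+R+5)},\qquad H_1=P^{1/(R+d)},\qquad Q_1=H_1^{d-1}.
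\]
By $|\hat k|\le\|k\|_1$, Cauchy's inequality and Parseval's identity, it suffices to prove that
\begin{equation}\label{goal}
\int_{\fM(Q_0)}|S-S^*|\ll P^{n-dR},\qquad\int_{(\R/\Z)^R\setminus\fM(Q_0)}|S-S^*|^2\ll P^{2n-dR-2\delta}.
\end{equation}

\emph{The arcs $\fM(Q_0)$.} For a smooth function $\phi$ of one variable, the Euler--Maclaurin formula gives
\[
\sum_{\substack{|x|\le P\\x\equiv z\bmod q}}\phi(x)=\frac1q\int_{-P}^P\phi+c_+\phi(P)+c_-\phi(-P)+\mathscr E(\phi).
\]
Here $|c_\pm|\le\frac12$ and $c_\pm$ depends only on $P,q,z$. The functional $\mathscr E$ is linear, with $\mathscr E(\phi)\ll q\sup|\phi'|+qP\sup|\phi''|$. Apply this in each variable to $\e(\bs\gamma\cdot\mb f(\mb x/P))$, whose derivatives of order $j$ are $O((Q_0/P)^j)$. A term containing $\mathscr E$, or two boundary factors, is $O(P^{n-1}Q_0^3)$. Multiply by $\e(\mb a\cdot\mb f(\mb z)/q)$ and sum over $\mb z\bmod q$. A single boundary factor depends on only one coordinate of $\mb z$, so
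\[
S(\bs\alpha)-S^*(\bs\alpha)\ll P^nq\,s(q)\sum_{\mathscr F}\Big|\int_{\mathscr F}\e(\bs\gamma\cdot\mb f)\Big|+P^{n-1}Q_0^{n+4},
\]
where $\mathscr F$ runs over the facets of $[-1,1]^{n+1}$. The facet integrals are integrable in $\bs\gamma$, by Lemma~\ref{weyl}(3) and \eqref{bb}. With \eqref{conv} this gives the first bound in \eqref{goal}.

\emph{The range $\fM(Q_1)\setminus\fM(Q_0)$.} Write $Q=q\langle\bs\gamma\rangle$ and $L=QP^\eps\le P/2$. Let $w$ be a smooth even function, non-increasing on $[0,\infty)$, supported in $[-P,P]$, equal to $1$ on $[-P+L,P-L]$, and with $w^{(j)}\ll_jL^{-j}$. Put $W(\mb x)=\prod_iw(x_i)$. The derivatives of order $j$ of $W(\mb x)\e(\bs\gamma\cdot\mb f(\mb x/P))$ are $O_j((qP^\eps)^{-j})$. Poisson summation modulo $q$ and repeated integration by parts give
\[
\sum_{\mb x}W(\mb x)\e(\bs\alpha\cdot\mb f(\mb x))=S_{q,\mb a}\int W(\mb x)\e(\bs\gamma\cdot\mb f(\mb x/P))\,\mathrm d\mb x+O(1).
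\]
If $\mb 1$ denotes the indicator of $[-P,P]$, then
\[
\prod_i\mb 1(x_i)-W(\mb x)=\sum_i(\mb 1-w)(x_i)\prod_{j<i}w(x_j)\prod_{j>i}\mb 1(x_j).
\]
In the $i$th term $x_i$ is confined to two intervals of length $L$. For fixed $x_i$, the remaining weight is an average of indicators of boxes. Since $\bs\alpha\notin\fM(Q/2)$, we can bound the sums over these boxes by Lemma~\ref{weyl}(1), applied to the restriction of $\mb f$ to $x_i=0$. We bound the corresponding integrals by Lemma~\ref{weyl}(3), and $S_{q,\mb a}$ by \eqref{conv}. This gives
\[
S(\bs\alpha)-S^*(\bs\alpha)\ll LP^{n+\eps}Q^{-b'/(d-1)}\ll P^{n+\eps}Q^{1-b'/(d-1)}.
\]
A dyadic range of $Q$ therefore contributes $O(P^{2n-dR+\eps}Q^{R+3-2b'/(d-1)})$ to the mean square. By \eqref{bb} we have $2b'/(d-1)>2R+2\ge R+3$. As $Q>Q_0$, this is admissible.

\emph{The complement of $\fM(Q_1)$.} Here $S\ll P^{n+1+\eps}(H_1^2)^{-b/2}$ by Lemma~\ref{weyl}(1). Split the values of $|S|$ dyadically and use Lemma~\ref{weyl}(2) for $H_1^2\le H\le P$. This gives
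\[
\int|S|^2\ll P^{2n+2+\eps}\big(P^{-b}+P^{-dR}H_1^{-2(b-(d-1)R)}\big).
\]
It is admissible because $b>dR+2$ and $b-(d-1)R>R+d$. Finally, \eqref{conv} gives
\[
\int|S^*|^2\ll P^{2n+2-dR+\eps}H_1^{-(2b-(d-1)(R+1))}
\]
on the same set, and $2b-(d-1)(R+1)>(d+1)(R+1)\ge2(R+d)$. This proves \eqref{goal} and Theorem~\ref{tool}.\qed

\section{Poisson summation and local zeta integrals}\label{s:poisson}

By \eqref{conv}, $J$ is the continuous, compactly supported density of the image of Lebesgue measure on $[-1,1]^{n+1}$ under $\mb f$. Likewise $\fS=\prod_p\sigma_p$, where $\sigma_p=\sum_{j\ge0}A_{p^j}$ is the continuous density on $\Z_p^R$ of the image of Haar measure on $\Z_p^{n+1}$.

We view primitive Dirichlet characters as id\`ele class characters $\chi=\prod_v\chi_v$. Let $\cX$ be the group of those attached to $K$. The common kernel $\cN_v$ of the $\psi_v$ with $\psi\in\cX$ is the group of local norms in $\Q_v^\times$. If $p$ is unramified in $K$, it consists of the elements whose valuation is divisible by the residue degree. By Hasse's norm theorem, a non-zero rational number is a norm from $K$ exactly when it lies in every $\cN_v$.

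From now on $k(\mb m)$ is the indicator of the condition $m_1\cdots m_R\in\mathrm N_{K/\Q}(K^\times)$, and
\[
\Sigma(X)=\sum_{\mb m\in\Z^R}k(\mb m)\fS(\mb m)J(\mb m/X).
\]
Let $O_\infty=[-1,1]$, $O_p=\Z_p$, $\lambda_\infty=1$ and $\lambda_p=(1-1/p)^{-1}$. For an $R$-tuple $\bs\chi$ of characters and $\Re s_i>0$ put
\[
Z_v(\mb s,\bs\chi)=\lambda_v^R\int_{\substack{\mb x\in O_v^{n+1}\\F(\mb x)\in\cN_v}}\prod_{i=1}^R\chi_{i,v}(f_i(\mb x))|f_i(\mb x)|_v^{s_i-1}\,\mathrm d\mb x.
\]
Let $q(\bs\chi)$ be the least common multiple of the conductors. For $\Re s>1$ define, through the Euler products,
\[
\cL(s,\chi)=\prod_{\psi\in\cX}L(s,\chi\psi)^\kappa=\prod_p\cL_p(s,\chi).
\]
Thus $\cL(s,\chi)=\zeta_K(s)^\kappa$ if $\chi\in\cX$.

\begin{lemma}\label{local}
Fix $\frac12<\sigma_0<1$ and let $\Omega=\{\mb s:\sigma_0\le\Re s_i\le2\text{ for all }i\}$.
\begin{enumerate}
\item The product $G(\mb s,\bs\chi)=\prod_p\big(Z_p(\mb s,\bs\chi)\prod_i\cL_p(s_i,\chi_i)^{-1}\big)$ is holomorphic for $\Re s_i>\frac12$, and
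\[
\sum_{\bs\chi}q(\bs\chi)\sup_{\mb s\in\Omega}|G(\mb s,\bs\chi)|<\infty.
\]
\item For $\mb j\in\Z^R$ let $z(\mb j)$ be the supremum of $|Z_\infty(\mb s,\bs\chi)|$ over all $\bs\chi$ and all $\mb s\in\Omega$ with $|\Im\mb s-\mb j|\le1$. Then $\sum_{\mb j}\langle\mb j\rangle^{1/4}z(\mb j)<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\bs\omega$ be the restriction of $\bs\chi_p$ to $(\Z_p^\times)^R$, and let $q(\bs\omega)$ be its conductor. Write $\mathbb E$ for the mean over $\mb u\in(\Z_p^\times)^R$ and $p^{\mb e}\mb u=(p^{e_i}u_i)_i$. Then
\[
Z_p(\mb s,\bs\chi)=\sum_{j\ge0}\sum_{\mb e\in\Z_{\ge0}^R}\prod_i\big(\chi_{i,p}(p)p^{-s_i}\big)^{e_i}\,
\mathbb E\Big(\bs\omega(\mb u)A_{p^j}(p^{\mb e}\mb u)\mb 1_{\cN_p}\Big(\prod_ip^{e_i}u_i\Big)\Big).
\]
Denote the last mean by $a_{j,\mb e}(\bs\omega)$. It vanishes unless $q(\bs\omega)\ll p^j$, which leaves $O(p^{jR})$ characters. By Parseval's identity the $L^2$ norm of $A_{p^j}$ on $\Z_p^R$ is at most $p^{jR/2}s(p^j)$. Hence
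\[
\mathbb E|A_{p^j}(p^{\mb e}\mb u)|^2\ll p^{e_1+\dots+e_R}p^{jR}s(p^j)^2.
\]
The inequalities of Cauchy and Bessel now give
\[
\sum_{\mb e}p^{-\sigma_0(e_1+\dots+e_R)}\sum_{\bs\omega}q(\bs\omega)|a_{j,\mb e}(\bs\omega)|
\ll p^{j(R+1)}s(p^j)\sum_{\mb e}p^{(\frac12-\sigma_0)(e_1+\dots+e_R)}\ll p^{j(R+1)}s(p^j).
\]
If $p$ is unramified in $K$, the term $j=0$ vanishes unless $\bs\omega=1$. In that case it equals
\[
1+\mb 1(p\text{ splits completely})\sum_i\chi_{i,p}(p)p^{-s_i}+O(p^{-2\sigma_0}).
\]
The same expression holds for $\prod_i\cL_p(s_i,\chi_i)$, because $\kappa\sum_{\psi\in\cX}\psi_p(p)$ is the indicator of complete splitting. Also $\cL_p^{-1}\ll1$ for all $p$.

Put $\eps_p=p^{-2\sigma_0}+\sum_{j\ge1}p^{j(R+1)}s(p^j)$, which is summable by \eqref{conv}. We have shown that the $p$th factor of $G$ is $1+O(\eps_p)$ when $\bs\omega=1$. Moreover it is bounded on $\Omega$ by a quantity $g_p(\bs\omega)$ depending only on $\bs\omega$, with $\sum_{\bs\omega}q(\bs\omega)g_p(\bs\omega)\le1+O(\eps_p)$. Since $\bs\chi$ is determined by its restrictions $\bs\omega$ at all primes, (1) follows.

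(2) Let $l=\lfloor R/2\rfloor+1$. By \eqref{conv}, $J$ has square integrable derivatives up to order $l$. For $\frac12\le\sigma_i\le3$, the function $\mb t\mapsto Z_\infty(\bs\sigma+i\mb t,\bs\chi)$ is a combination, with coefficients $0$ or $\pm1$, of the Fourier transforms of the $2^R$ functions
\[
\mb w\mapsto J(\pm e^{w_1},\dots,\pm e^{w_R})e^{\bs\sigma\cdot\mb w}.
\]
Their derivatives of order at most $l$ are bounded in $L^2$. This follows from the chain rule and the substitution $y_i=e^{w_i}$, since $\prod_iy_i^{2\sigma_i-1}$ is bounded on the support of $J$. As $2l-\frac12>R$, Plancherel's theorem and Cauchy's inequality give
\[
\int_{\R^R}\langle\mb t\rangle^{1/4}|Z_\infty(\bs\sigma+i\mb t,\bs\chi)|\,\mathrm d\mb t\ll1.
\]
There are only $2^R$ possibilities for $\bs\chi_\infty$. Now (2) follows from the mean value property on polydiscs of radius $\sigma_0-\frac12$.
\end{proof}

\begin{lemma}\label{poisson}
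For $X>0$ and $1<\sigma\le2$,
\[
\Sigma(X)=\sum_{\bs\chi}\frac1{(2\pi i)^R}\int_{\Re s_i=\sigma}X^{s_1+\dots+s_R}Z_\infty(\mb s,\bs\chi)G(\mb s,\bs\chi)\prod_{i=1}^R\cL(s_i,\chi_i)\,\mathrm d\mb s.
\]
\end{lemma}

\begin{proof}
Extend $\sigma_p$ by zero to $\Q_p^R$. On $R$-tuples of id\`eles define
\[
\phi(\mb y)=J(\mb y_\infty/X)\prod_p\sigma_p(\mb y_p)\prod_v\mb 1_{\cN_v}(y_{1,v}\cdots y_{R,v}).
\]
The sum $\Phi$ of its translates by $(\Q^\times)^R$ is a function on $(\mathbb A^\times/\Q^\times)^R=(\R_{>0}\times\widehat\Z^\times)^R$. Only translates by integer vectors contribute, and the sum is locally finite. So $\Phi(\mb r,\mb u)$ is continuous, is $O(\prod_iX/r_i)$, and vanishes if some $r_i/X$ is large. Its value at the identity is $\Sigma(X)$.

Thus $\Phi(\mb r,\mb u)\prod_ir_i^\sigma$ is integrable against $\prod_i(\mathrm dr_i/r_i)\,\mathrm d\mb u$. Unfolding, its Fourier transform at $(\mb t,\bs\chi)$ is $X^{s_1+\dots+s_R}\prod_vZ_v(\mb s,\bs\chi)$ with $s_i=\sigma+it_i$. This is integrable by Lemma~\ref{local}, and Fourier inversion gives the formula.
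\end{proof}

\section{Proof of the asymptotic}\label{s:proof}

\subsection{Moving the contours}
Fix $0<\theta<\frac12$ such that $\zeta_K$ has no zero in $[1-\theta,1)$. Any $\theta<1-\Theta$ has this property. On $[0,\theta]^R$ define the analytic function
\[
V(\mb u)=\Big(\frac{\sin\pi\kappa}\pi\Big)^R\prod_{i=1}^R\big(-u_i\zeta_K(1-u_i)\big)^\kappa\sum_{\bs\chi\in\cX^R}Z_\infty(\mb 1-\mb u,\bs\chi)G(\mb 1-\mb u,\bs\chi),
\]
where $\mb 1=(1,\dots,1)$, and put
\begin{equation}\label{Psi}
\Psi(\mb u)=\frac{V(\mb u)}{2\zeta(n+1-d(u_1+\dots+u_R))}.
\end{equation}

\begin{proposition}\label{contour}
For $X\ge1$ and every fixed $A>0$,
\[
\Sigma(X)=\int_{[0,\theta]^R}X^{R-u_1-\dots-u_R}\frac{V(\mb u)\,\mathrm d\mb u}{(u_1\cdots u_R)^\kappa}+O\Big(\frac{X^R}{(\log2X)^A}\Big).
\]
If $\theta<1-\Theta$, the error is $O(X^{R-\theta})$.
\end{proposition}

\begin{proof}
Suppose first that $\theta<1-\Theta$. If $\chi\notin\cX$ then $\cL(s,\chi)$ is holomorphic in $\Re s>\Theta$. If $\chi\in\cX$ it is holomorphic there off the cut $(\Theta,1]$. Littlewood's argument with the Borel--Carath\'eodory and three circles theorems \cite[\S14.2]{Tit} applies uniformly in the conductor $q$ and gives
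\[
\cL(s,\chi)\ll(q\langle\Im s\rangle)^\eps(1+|s-1|^{-\kappa})\qquad(\Re s\ge1-\theta).
\]
By Lemma~\ref{local} with $\sigma_0=1-\theta$, we may move every $s_i$ in Lemma~\ref{poisson} to the line $\Re s_i=1-\theta$. When $\chi_i\in\cX$ we also pick up the two sides of the cut $[1-\theta,1]$. For a holomorphic function $\phi$, these contribute
\[
\frac{\sin\pi\kappa}\pi\int_0^\theta\phi(1-u)\big(-u\zeta_K(1-u)\big)^\kappa u^{-\kappa}\,\mathrm du
\]
to $\frac1{2\pi i}\int\phi(s)\zeta_K(s)^\kappa\,\mathrm ds$. The terms with every variable on the cut give the main term. In every other term $|X^{s_1+\dots+s_R}|\le X^{R-\theta}$, and Lemma~\ref{local} shows that the sum over $\bs\chi$ and the integrals converge absolutely. This proves the second assertion.

For the first, let $X$ be large and take
\[
\sigma=1+1/\log X,\qquad T=(\log X)^{4(A+R)},\qquad\theta'=(\log X)^{-1/2}.
\]
Since $\cL\ll\log X$ on $\Re s=\sigma$, Lemma~\ref{local} lets us discard the ranges $q(\bs\chi)>T$ and $|\Im\mb s|>T$ at a cost $O(X^R(\log X)^RT^{-1/4})$. By the classical zero-free region and Siegel's theorem \cite[Chapter 11]{MV}, the remaining $L$-functions have no zeros in $\Re s\ge1-\theta'$, $|\Im s|\le T$. In that region $\cL\ll(\log X)(1+|s-1|^{-\kappa})$. Move the truncated contours to $\Re s_i=1-\theta'$ as before. Terms involving a horizontal segment at height $\pm T$ contribute $O(X^R(\log X)^RT^{-1/4})$, and terms involving a vertical segment contribute $O(X^{R-\theta'}(\log X)^R)$. Finally, enlarging $[0,\theta']^R$ to $[0,\theta]^R$ in the main term costs $O(X^{R-\theta'})$.
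\end{proof}

\subsection{Application of the circle method tool}
Let $X=P^d\ge1$. Choose $C$ so that $|\mb f|\le C$ on $[-1,1]^{n+1}$, and restrict $k$ to $|\mb m|\le CX$. This changes neither $\Sigma(X)$ nor
\[
N_0(P)=\sum_{|\mb x|\le P}k(\mb f(\mb x)).
\]
Clearly $\|k\|_2\ll X^{R/2}$. We claim that $\|k\|_1\ll X^R(\log2X)^{-\Delta}$.

Write $|m_i|=a_ib_i$, where $a_i$ collects the prime factors that split completely in $K$. If $k(\mb m)=1$ then $b_1\cdots b_R$ is square-full apart from ramified primes. Hence $\sum(b_1\cdots b_R)^{-2/3}$ converges when taken over all $\mb b$ that occur. The completely split primes have density $\kappa$, so a standard upper bound sieve gives $O(Y(\log2Y)^{\kappa-1})$ values $a_i\le Y$. For $Y=CX/b_i$ this is $O(Xb_i^{-2/3}(\log2X)^{\kappa-1})$, and the claim follows.

Theorem~\ref{tool} now gives
\begin{equation}\label{affine}
N_0(P)=P^{n+1-dR}\,\Sigma(P^d)+O\big(P^n(\log2P)^{-\Delta}\big).
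\end{equation}
Applied to the indicator of $m_1\cdots m_R=0$ on the same box, it also shows that $F$ has $O(P^{n-1})$ integer zeros with $|\mb x|\le P$.

Since $[K:\Q]$ divides $dR$, the norm condition is invariant under scaling $\mb x$. With $P=B^{1/(n+1)}$, M\"obius inversion gives
\[
N(B)=\frac12\sum_{j\le P}\mu(j)N_0(P/j)+O(P^{n-1}).
\]
Insert \eqref{affine} and Proposition~\ref{contour}. All the exponents $n+1-d(u_1+\dots+u_R)$ are at least $2$, by \eqref{hyp}. So the error terms sum to $O(1)$ times their value at $j=1$, and the sum over $j$ in the main term can be completed at a cost $O(P)$. This produces the factor $1/\zeta$ in \eqref{Psi} and proves part (2) of Theorem~\ref{main}.

For any sufficiently small $\theta$, the same argument gives the main term of \eqref{sharp} with error $O(B(\log B)^{-A})$ for every $A$, whatever the value of $\Theta$. Expand $\Psi$ in its Taylor series at $\mb 0$ and use
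\begin{equation}\label{gamma}
\int_0^\theta B^{-\frac{du}{n+1}}u^{j-\kappa}\,\mathrm du=\Gamma(j+1-\kappa)\Big(\frac{d\log B}{n+1}\Big)^{\kappa-1-j}+O\big(B^{-\frac{d\theta}{n+1}}\big).
\end{equation}
This proves part (1).

\section{The leading constant and optimality}\label{s:constant}

\subsection{The leading constant}
For $\bs\chi\in\cX^R$ put
\[
\tau_v(\bs\chi)=\int_{\substack{\mb x\in O_v^{n+1}\\F(\mb x)\in\cN_v}}\prod_{i=1}^R\chi_{i,v}(f_i(\mb x))\,\mathrm d\mb x=\lambda_v^{-R}Z_v(\mb 1,\bs\chi).
\]
By \eqref{gamma} we have $c_0=\Psi(\mb 0)\Gamma(1-\kappa)^R((n+1)/d)^\Delta$. The residue of $\zeta_K$ at $1$ is $\prod_p(1-1/p)\zeta_{K,p}(1)$, where $\zeta_{K,p}$ is the Euler factor and the primes are taken in increasing order. Since $\Gamma(\kappa)\Gamma(1-\kappa)=\pi/\sin\pi\kappa$, we obtain
\begin{equation}\label{c0}
c_0=\frac{1}{2\zeta(n+1)\Gamma(\kappa)^R}\Big(\frac{n+1}d\Big)^\Delta\sum_{\bs\chi\in\cX^R}\tau_\infty(\bs\chi)\lim_{T\to\infty}\prod_{p\le T}\frac{\tau_p(\bs\chi)}{(1-1/p)^\Delta}.
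\end{equation}
For $K=\Q(\sqrt D)$, summing over $\bs\chi$ gives $2^R$ times the indicator of the conditions
\[
(D,f_i)_{\R}\prod_{p\le T}(D,f_i)_{\Q_p}=1\qquad(1\le i\le R).
\]
As in \cite[\S5.3]{DLS}, these are the Kronecker symbol conditions of \cite[Theorem 1.1]{DLS}. So \eqref{c0} is the constant found there, which \cite[Proposition 5.1]{DLS} identifies with the prediction of \cite{LRS}.

\subsection{The first error term}
We prove part (3) of Theorem~\ref{main}. The step function $N(B)$ jumps only at the points $B=h^{n+1}$ with $h$ a positive integer. If a continuous $M$ as in (3) existed, the jump at $h^{n+1}$ would be $o(h^n(\log h)^{-\Delta})$. Summing the jumps would give $N(B)=o(B(\log B)^{-\Delta})$. This contradicts part (1) when $c_0>0$.\qed

\subsection{The second error term}
Let $d$ be even, $R=1$, $K=\Q(i)$, and
\[
f=\sum_{j=1}^\ell x_{j,1}\cdots x_{j,d},\qquad\ell>2^{d-1}d.
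\]
This form has rank $2\ell$, so it satisfies \eqref{hyp}. It is non-singular when $d=2$.

\begin{proposition}\label{converse}
Let $0<\theta\le1/d$. Suppose that \eqref{sharp} holds for this form, with some integrable function in place of $\Psi(u)u^{-\kappa}$. Then every non-real zero of $\zeta_{\Q(i)}$ with real part greater than $1-\theta$ has even order.
\end{proposition}

\begin{proof}
Scaling the variables $x_{j,1}$ shows that each $\sigma_p$ is invariant under multiplication by $\Z_p^\times$. Hence $G(s,\chi)=0$ unless $\chi\in\cX$. By Lemma~\ref{poisson} and Mellin inversion,
\[
\int_0^\infty\Sigma(X)X^{-s-1}\,\mathrm dX=\zeta_K(s)^{1/2}G^*(s)\qquad(\Re s>1),
\]
where $G^*=\sum_{\chi\in\cX}Z_\infty G$ is holomorphic in $\Re s>\frac12$. We have $\fS(1)>0$, because $f$ takes unit values on each $\Z_p^{n+1}$ and $\sigma_p$ is constant on the units. Also $J$ is not identically zero on $(0,\infty)$. As the terms of $\Sigma$ are non-negative, $G^*$ is not identically zero.

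Summing the hypothesis over the greatest common divisor of the coordinates and using \eqref{affine}, we find an integrable $\phi$ with
\[
\Sigma(X)=\int_0^\theta X^{1-u}\phi(u)\,\mathrm du+O(X^{1-\theta})\qquad(X\ge1).
\]
Since $\Sigma(X)=0$ for small $X$, its Mellin transform continues holomorphically to the two quadrants $\Re s>1-\theta$, $\Im s\ne0$. In each of them $\zeta_K$ is therefore the square of a meromorphic function.
\end{proof}

\end{document}
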